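\documentclass[10pt,onecolumn]{article}
\usepackage[a4paper, hmargin={2.8cm, 2.8cm}, vmargin={2.5cm, 2.5cm}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\tr}{\textnormal{Tr}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title{On the inequality of Lin, Kim and Hsieh for many subsystems,\\ and its sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the operator inequality of Lin, Kim and Hsieh from two overlapping pairs of subsystems to the edges of an arbitrary graph. The constant in the extension is independent of the dimensions. It is optimal for bipartite graphs, complete graphs and cycles, and optimal to leading order in the maximum degree for all graphs. We also improve the original inequality for invertible states by a sharp factor smaller than one.
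\end{abstract}

\section{Introduction}

All Hilbert spaces in this note are finite dimensional. Subscripts on a density matrix name the factors to which it has been reduced, and identity factors are usually omitted. In 1973, Lieb and Ruskai \cite{LR} proved the strong subadditivity of the von Neumann entropy, which Lanford and Robinson \cite{LR68} had conjectured in 1968. By an argument of Araki and Lieb \cite{AL}, it is equivalent to
\begin{equation}\label{WM}
S(\rho_{12}) + S(\rho_{23}) - S(\rho_1) - S(\rho_3) \geq 0\ .
\end{equation}
Fifty years later, an operator inequality behind \eqref{WM} was found in \cite{LKH23}.

\begin{thm}[Lin, Kim and Hsieh]\label{LKHTh}
For density matrices $\rho_{12}$ on $\cH_1\otimes\cH_2$ and $\sigma_{23}$ on $\cH_2\otimes\cH_3$, the first of them invertible,
\begin{equation}\label{LKH}
\rho_1^{-1}\otimes \sigma_{23} \leq \rho_{12}^{-1}\otimes \sigma_3 \ .
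\end{equation}
\end{thm}

One gets \eqref{WM} by taking logarithms and then an expectation. In 2024, Carlen and Loss \cite{CL24} gave an elementary proof of \eqref{LKH}, and showed that its two sides are never equal when $\dim\cH_2>1$. In 2025, van Luijk, Stottmeister and Wilming \cite{LSW25} recognized \eqref{LKH} as the monotonicity of Connes' spatial derivative, which carries it over to von Neumann algebras. All of these results concern two states, and all have the constant $1$. In this note we go further in both respects.

It is not evident from \eqref{LKH} what should replace it for three or more states, so we first rewrite it. Suppose $\sigma_3$ is invertible and, as in \cite{CL24}, introduce the {\em conditional operators}
\begin{equation}\label{XY}
X := \rho_1^{-1/2}\rho_{12}\rho_1^{-1/2}\quad{\rm and}\quad Y := \sigma_3^{-1/2}\sigma_{23}\sigma_3^{-1/2}\ .
\end{equation}
They satisfy $\tr_2[X]=\one$ and $\tr_2[Y]=\one$. (For a singular marginal one takes the inverse on its support, and the partial trace is then at most $\one$.) Conjugation by $\rho_1^{1/2}\otimes\sigma_3^{-1/2}$ turns \eqref{LKH} into $Y\leq X^{-1}$. This is the same as $(\one+X^{-1})^{-1}\leq(\one+Y)^{-1}$, that is,
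\begin{equation}\label{LKHsum}
\frac{X}{X+1} + \frac{Y}{Y+1} \leq \one\ .
\end{equation}
In this form the inequality extends to any number of unrelated states that share one subsystem.

\begin{thm}\label{Star}
For $j=1,\dots,n$, let $X_j\geq 0$ be an operator on $\cH_0\otimes\cH_j$ with $\tr_0[X_j]\leq\one$, for instance the conditional operator of any density matrix. If $\theta_1,\dots,\theta_n>0$ and $\sum_{j}(1+\theta_j)^{-1}\leq 1$, then
\begin{equation}\label{StarIn}
\sum_{j=1}^n \frac{X_j}{X_j+\theta_j}\leq \one\ .
\end{equation}
\end{thm}

Theorem~\ref{Optimal} below shows that neither the condition on the $\theta_j$ nor the form of the functions on $[1,\infty)$ can be improved. When all the states are maximally entangled, \eqref{StarIn} is a bound on singlet fractions, a case studied by Kay, Kaszlikowski and Ramanathan \cite{KKR09}.

Our main result allows the pairs to overlap in any pattern. Let $G=(V,E)$ be a finite simple graph with a Hilbert space $\cH_v$ at each vertex. For each edge $e=\{u,v\}$, let $X_e\geq0$ act on $\cH_u\otimes\cH_v$. We call the family $\{X_e\}$ {\em admissible} if $\tr_v[X_e]\leq\one$ whenever $v$ is an endpoint that $e$ shares with another edge. A {\em matching} is a set of pairwise disjoint edges. For weights $y_e\geq 0$, let $m_G(y)$ be the maximum of $\sum_{e\in M}y_e$ over all matchings $M$.

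\begin{thm}\label{Main}
Let $G$ have maximum degree $\Delta\geq 2$, and let $\theta=\Delta+\frac12\sqrt{\Delta-1}$. Then for all admissible families and all weights $y_e\geq0$,
\begin{equation}\label{MainIn}
\sum_{e\in E} y_e\,\frac{X_e}{X_e+\theta} \leq m_G(y)\,\one\ .
\end{equation}
For every $G$ this statement is false if $\theta<\Delta-1$. The least $\theta$ for which it is true is
\begin{enumerate}
\item[(i)] $\Delta-1$, if $G$ is bipartite, or is complete with an even number of vertices;
\item[(ii)] $\Delta$, if $G$ is complete with an odd number of vertices;
\item[(iii)] $1+1/k$, if $G$ is a cycle of length $2k+1$.
\end{enumerate}
\end{thm}

For the path with two edges and unit weights, case (i) is \eqref{LKHsum}. As a further corollary, let $\Psi_e$ be any unit vector on the edge $e$, and let $s_e$ be the largest eigenvalue of its marginals. The operators $s_e^{-1}|\Psi_e\rangle\langle\Psi_e|$ are admissible, and so
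$$
\sum_{e\in E}\frac{y_e}{1+\theta s_e}\,|\Psi_e\rangle\langle\Psi_e| \leq m_G(y)\,\one\ .
$$

\begin{rem}
A density matrix $\rho_{uv}$ has two conditional operators, one for each endpoint. They coincide if $\rho_{uv}$ is pure, or if its marginals are maximally mixed and of equal dimension. Their common value may then serve as $X_e$. In general, any positive operator below both of them may serve, such as their parallel sum.
\end{rem}

Matchings have been used before to bound sums of projections onto maximally entangled states. Lee and Parekh \cite{LP24} did this for qubits. Jorquera, Kolla, Kordonowy, Sandhu and Wayland \cite{JKKSW} treated local dimension $d$, using inequalities for stars and triangles and losing a factor $5/4$. For qubits, Apte, Parekh and Sud \cite{APS25} conjectured bounds that cover all odd sets of vertices, and in 2026 Bakshi, Basu, Kothari and Li \cite{BBKL26} proved them. Those bounds are linear in the $X_e$ and depend on $d$. For two edges they read $X+Y\leq d+1$, which follows from \eqref{LKHsum} because $X,Y\leq d$.

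From \cite{BBKL26} we take the plan of sorting pairs of edges into equal, adjacent and disjoint ones, and of treating the disjoint ones by induction. Used directly on \eqref{MainIn}, this plan requires $\theta$ to be the number of edges adjacent to a given edge, which can be $2\Delta-2$. The new step is \eqref{Disjoint} below, which lets the constant vary with the edge and with the subgraph during the induction.

Our last result returns to two states, and makes the theorem of \cite{CL24} on cases of equality quantitative.

\begin{thm}\label{Sharp}
Let $d=\dim\cH_2\geq 2$, let $\rho_{12}$ and $\sigma_{23}$ be invertible, and let $a,b\in(0,1/d]$ be the least eigenvalues of the operators $X$ and $Y$ in \eqref{XY}. Let $\kappa$ be the larger root of
\begin{equation}\label{Quad}
\kappa^2-\big(1-(d^2-2)ab\big)\kappa+ab\big(d-(d^2-1)a\big)\big(d-(d^2-1)b\big)=0\ .
\end{equation}
Then $\kappa\leq 1-(d^2-1)ab<1$, and
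\begin{equation}\label{SharpIn}
\rho_1^{-1}\otimes \sigma_{23} \leq \kappa\,\rho_{12}^{-1}\otimes \sigma_3 \ .
\end{equation}
For all $d$, $a$ and $b$ there are states for which $\kappa$ cannot be decreased.
\end{thm}

In particular, when $\rho_{12}$ and $\rho_{23}$ are invertible, the right side of \eqref{WM} may be replaced by $-\log\kappa$.

\section{Proof of the inequalities for many subsystems}

For $U\subseteq V$, let $G[U]$ be the induced subgraph, $E(U)$ its edge set, and $\deg_U(v)$ the degree of $v$ in it. For $e=\{u,v\}\in E(U)$, let $n_U(e):=\deg_U(u)+\deg_U(v)-2$, the number of edges of $G[U]$ adjacent to $e$. The set $U\setminus e$ is $U$ with both endpoints of $e$ removed.

\begin{lem}\label{key}
Let numbers $\theta_e^U>0$ be given for all $U\subseteq V$ and $e\in E(U)$, and suppose that:
\begin{enumerate}
\item[(a)] $\theta_e^{U'}\leq\theta_e^{U}$ whenever $U'\subseteq U$ and $e\in E(U')$;
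\item[(b)] $\theta_e^U\geq\deg_U(v)-1$ for both endpoints $v$ of $e$;
\item[(c)] if $|U|=2k+1$ and $G[U]$ is not bipartite, then for every $e\in E(U)$ and every matching $M$ of $G[U\setminus e]$,
\begin{equation}\label{Rec}
n_U(e)+\sum_{f\in M}\theta_e^{U\setminus f}\leq k\,\theta_e^U\ .
\end{equation}
\end{enumerate}
Let $\{X_e\}$ be admissible and put $Z_e^U:=X_e(X_e+\theta_e^U)^{-1}$. Then for all $U\subseteq V$ and all weights $y_e\geq0$,
\begin{equation}\label{KeyIn}
\sum_{e\in E(U)}y_eZ_e^U\leq m_{G[U]}(y)\,\one\ .
\end{equation}
\end{lem}

\begin{rem}
Since $x/(x+\theta)$ is nonincreasing in $\theta$, the lemma gives \eqref{MainIn} for every $\theta\geq\max_e\theta_e^V$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{Main}]
Put $L:=2\sqrt{\Delta-1}$ and define
$$
h(z):=\begin{cases} \dfrac{z^2}{4L}+\dfrac L4 & |z|\leq L\ ,\\[6pt] |z|/2 & |z|\geq L\ ,\end{cases}
\qquad\qquad F(p,q):=1+\frac{p+q}{2}+h(p-q)\ .
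$$
The function $h$ is continuously differentiable, with $h(z)\geq\max\{|z|/2,L/4\}$, $|h'(z)|\leq1/2$ and $zh'(z)\geq0$. Moreover, $h'$ has Lipschitz constant $1/(2L)$. For $e=\{u,v\}\in E(U)$ choose
$$
\theta_e^U:=F(p,q)\ ,\qquad{\rm where}\quad p:=\deg_U(u)-1\quad{\rm and}\quad q:=\deg_U(v)-1\ .
$$
The function $F$ is symmetric, is nondecreasing in each variable, and exceeds $\max\{p,q\}$. Hence (a) and (b) hold, and $\theta_e^V\leq F(\Delta-1,\Delta-1)=\Delta+\frac12\sqrt{\Delta-1}$.

To check (c), note that $U\setminus e$ has $2k-1$ vertices, so that $|M|\leq k-1$. If $|M|\leq k-2$, then \eqref{Rec} follows from (a) and $n_U(e)=p+q\leq 2F(p,q)$. Suppose then that $|M|=k-1$. For $f\in M$, let $i_f$ and $j_f$ be the numbers of endpoints of $f$ that are neighbors of $u$ and of $v$ respectively. Since $M$ misses exactly one vertex of $U\setminus e$,
\begin{equation}\label{Count}
p-1\leq\sum_{f\in M}i_f\leq p\qquad{\rm and}\qquad q-1\leq\sum_{f\in M}j_f\leq q\ .
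\end{equation}
Let $\alpha:=\frac12+h'(p-q)$ and $\beta:=\frac12-h'(p-q)$. These are nonnegative, $\alpha+\beta=1$, and $\alpha p+\beta q\geq(p+q)/2$. Because $i_f,j_f\in\{0,1,2\}$, we have $(i_f-j_f)^2\leq2(i_f+j_f)$. The Lipschitz bound on $h'$ therefore gives
$$
\theta_e^{U\setminus f}=F(p-i_f,q-j_f)\leq F(p,q)-\alpha i_f-\beta j_f+\frac{i_f+j_f}{2L}\ .
$$
Summing over $f\in M$ and using \eqref{Count},
$$
n_U(e)+\sum_{f\in M}\theta_e^{U\setminus f}\leq(k-1)F(p,q)+1+\frac{p+q}{2}+\frac{p+q}{2L}\ .
$$
The last term is at most $(\Delta-1)/L=L/4\leq h(p-q)$. This proves \eqref{Rec}, and with it \eqref{MainIn}.

For the special graphs we make other choices. If $G$ is bipartite, take $\theta_e^U=\Delta-1$; condition (c) is then vacuous. If $G$ is complete, take $\theta_e^U=2k$ when $|U|\in\{2k+1,2k+2\}$ with $k\geq1$, and $\theta_e^U=2$ when $|U|=2$. The left side of \eqref{Rec} is then at most
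$$
4k-2+(k-1)(2k-2)=2k^2\ ,
$$
as required. If $G$ is a cycle of length $2k+1$, take $\theta_e^V=1+1/k$, and $\theta_e^U=1$ for $U\neq V$. Only $U=V$ occurs in (c), and the left side of \eqref{Rec} is at most $2+(k-1)=k\theta_e^V$. In all three cases (a) and (b) are immediate.

For the lower bounds, fix a unit vector $\bu_v$ in each $\cH_v$, and let $X_{\{u,v\}}$ be the projection onto $\bu_u\otimes\bu_v$. In the state $\bigotimes_v\bu_v$, the inequality \eqref{MainIn} reads $\sum_ey_e\leq(1+\theta)m_G(y)$. Taking for $y$ the indicator of the edges at a vertex of degree $\Delta$ gives $\theta\geq\Delta-1$. If $|V|=2k+1$, taking $y_e=1$ for all $e$ gives $\theta\geq|E|/k-1$, which is the value stated in (ii) and (iii).
\end{proof}

The remaining proofs use Theorem~\ref{LKHTh} in the following form. Let $X\geq0$ act on $\cH_1\otimes\cH_2$ and $Y\geq0$ on $\cH_2\otimes\cH_3$, with $\tr_2[X]\leq\one$ and $\tr_2[Y]\leq\one$. By homogeneity, \eqref{LKH} applies to $\rho_{12}=X+\epsilon$ and $\sigma_{23}=Y$, and it gives $Y\leq(1+\epsilon\dim\cH_2)(X+\epsilon)^{-1}$. Conjugating by $(X+\epsilon)^{1/2}$ and letting $\epsilon$ tend to zero,
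\begin{equation}\label{Contr}
\|X^{1/2}Y^{1/2}\|\leq1\ .
\end{equation}
Now let $A$ and $B$ be real functions of $X$ and of $Y$ respectively. For any vector $\psi$, \eqref{Contr} gives
$$
|\langle AX\psi,BY\psi\rangle|=|\langle AX^{1/2}\psi,\,X^{1/2}Y^{1/2}\,BY^{1/2}\psi\rangle|\leq\|AX^{1/2}\psi\|\,\|BY^{1/2}\psi\|\ .
$$
Hence for every $s>0$,
\begin{equation}\label{Adjacent}
(AX)(BY)+(BY)(AX)\leq sA^2X+s^{-1}B^2Y\ .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Star}]
Put $t_j:=(1+\theta_j)^{-1}$, $Z_j:=X_j(X_j+\theta_j)^{-1}$, $W_j:=X_j(X_j+\theta_j)^{-2}$ and $H:=\sum_jZ_j$. By \eqref{Adjacent}, $Z_jZ_\ell+Z_\ell Z_j\leq(t_\ell/t_j)W_j+(t_j/t_\ell)W_\ell$ for $j\neq\ell$. Since $\sum_{\ell\neq j}t_\ell/t_j\leq(1-t_j)/t_j=\theta_j$,
$$
H^2\leq\sum_{j=1}^n\big(Z_j^2+\theta_jW_j\big)=H\ ,
$$
and therefore $H\leq\one$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
We use induction on $|U|$, there being nothing to prove if $E(U)$ is empty. By a 1965 theorem of Edmonds \cite{E65}, a nonnegative vector $(z_e)_{e\in E(U)}$ is a convex combination of indicator vectors of matchings if and only if
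\begin{equation}\label{Edmonds}
\sum_{e\ni v}z_e\leq1\quad\text{for all }v\in U\ ,\qquad\quad
\sum_{e\in E(U')}z_e\leq\frac{|U'|-1}{2}\quad\text{for all }U'\subseteq U\text{ with }|U'|\text{ odd}\ .
\end{equation}
It thus suffices to verify \eqref{Edmonds} for $z_e=\langle\psi,Z_e^U\psi\rangle$, where $\psi$ is an arbitrary unit vector.

The condition at $v$ is trivial if $\deg_U(v)\leq1$, and otherwise it follows from (b) and Theorem~\ref{Star}. For a proper subset $U'$, (a) gives $Z_e^U\leq Z_e^{U'}$, and the condition for $U'$ follows from the inductive hypothesis. It remains to show, when $|U|=2k+1$, that
\begin{equation}\label{Odd}
H:=\sum_{e\in E(U)}Z_e^U\leq k\one\ .
\end{equation}
If $G[U]$ is bipartite, one of its two vertex classes has at most $k$ elements. Adding the conditions at these vertices gives \eqref{Odd}. We may therefore assume that \eqref{Rec} holds.

Write $R_e:=(X_e+\theta_e^U)^{-1}$, $Z_e:=X_eR_e$ and $W_e:=X_eR_e^2$, and expand $H^2$. The diagonal terms are $Z_e^2=W_eX_e$. For adjacent edges $e$ and $f$, \eqref{Adjacent} gives $Z_eZ_f+Z_fZ_e\leq W_e+W_f$. For disjoint edges, $X_e$ and $X_f$ commute, and the arithmetic-geometric mean inequality gives
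$$
2R_eR_f\leq R_e^2\,\frac{X_e+\theta_e^{U\setminus f}}{X_f+\theta_f^{U\setminus e}}+R_f^2\,\frac{X_f+\theta_f^{U\setminus e}}{X_e+\theta_e^{U\setminus f}}\ .
$$
Multiplying by $X_eX_f$, we obtain
\begin{equation}\label{Disjoint}
2Z_eZ_f\leq W_e\big(X_e+\theta_e^{U\setminus f}\big)Z_f^{U\setminus e}+W_f\big(X_f+\theta_f^{U\setminus e}\big)Z_e^{U\setminus f}\ .
\end{equation}
Adding the three kinds of terms,
\begin{equation}\label{Square}
H^2\leq\sum_{e\in E(U)}W_e\big(X_e+n_U(e)+T_e\big)\ ,\qquad{\rm where}\quad
T_e:=\sum_{f\in E(U\setminus e)}\big(X_e+\theta_e^{U\setminus f}\big)Z_f^{U\setminus e}\ .
\end{equation}

Fix $e$ and an eigenvalue $x$ of $X_e$. The corresponding eigenspace is invariant under each $Z_f^{U\setminus e}$. On it, $T_e$ is the left side of \eqref{KeyIn} for the set $U\setminus e$, with the weights $y_f=x+\theta_e^{U\setminus f}$. A matching of $G[U\setminus e]$ has at most $k-1$ edges. Hence on this eigenspace, the inductive hypothesis and \eqref{Rec} give
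$$
T_e\leq\max_M\sum_{f\in M}\big(x+\theta_e^{U\setminus f}\big)\leq(k-1)x+k\theta_e^U-n_U(e)\ .
$$
Since $W_e$ is a nonnegative scalar on each such eigenspace, \eqref{Square} yields
$$
H^2\leq k\sum_{e\in E(U)}W_e\big(X_e+\theta_e^U\big)=kH\ ,
$$
which proves \eqref{Odd}.
\end{proof}

\begin{rem}
If one is content with a linear bound, \eqref{Adjacent} can be inserted directly into the argument of \cite{BBKL26}. For an admissible family with $\|X_e\|\leq d$ for all $e$, where $d\geq1$, the result is
\begin{equation}\label{Linear}
\sum_{e\in E}y_eX_e\leq\Big(\sum_{e\in E}y_e+(d-1)\,m_G(y)\Big)\one\ .
\end{equation}
Indeed, let $H_U:=\sum_{e\in E(U)}y_eX_e$, and write $f\sim e$ for adjacent edges. By \eqref{Adjacent},
$$
H_V^2\leq\sum_{e\in E}y_eX_e\Big(dy_e+\sum_{f\sim e}y_f+H_{V\setminus e}\Big)\ .
$$
Each bracket commutes with $X_e$. By induction on $|V|$, and because $y_e+m_{G[V\setminus e]}(y)\leq m_G(y)$, it is at most the right side of \eqref{Linear}. This proves \eqref{Linear}, and removes the factor $5/4$ from the eigenvalue bound of \cite{JKKSW}, though not by a sum-of-squares certificate of low degree as is given there.
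\end{rem}

All the lower bounds in Theorem~\ref{Main} come from one necessary condition: the constant vector $z_e=(1+\theta)^{-1}$ must satisfy \eqref{Edmonds}. We do not know whether this condition is sufficient for every graph. If it is, the term $\frac12\sqrt{\Delta-1}$ can be dropped.

\section{Proof of the sharp inequality, and cases of equality}

The next proof estimates products of operators as in Cotlar's lemma \cite{C55}.

\begin{proof}[Proof of Theorem~\ref{Sharp}]
Inequality \eqref{SharpIn} says that $Y\leq\kappa X^{-1}$, or that the eigenvalues of $XY$ are at most $\kappa$. Put $\alpha:=1-da$ and $\beta:=1-db$. Since $X-a\geq0$ and $\tr_2[X-a]=\alpha\one$, and likewise for $Y$, we may write
$$
X=a+\alpha A_1\quad{\rm and}\quad Y=b+\beta A_2\ ,\qquad{\rm with}\quad A_i\geq0\quad{\rm and}\quad\tr_2[A_i]\leq\one\ .
$$
Applying \eqref{Contr} to $A_i$ and $d^{-1}\one$ gives $\|A_i\|\leq d$. Together with \eqref{Contr} for $A_1$ and $A_2$, this shows that $\|A_i^{1/2}A_j^{1/2}\|\leq g_{ij}$, where $g_{11}=g_{22}=d$ and $g_{12}=g_{21}=1$. Define
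$$
B_1:=\begin{pmatrix}d&1\\0&0\end{pmatrix}\ ,\qquad B_2:=\begin{pmatrix}0&0\\1&d\end{pmatrix}\ ,\qquad\bv:=\begin{pmatrix}1\\1\end{pmatrix}\ .
$$
Then for all $i_1,\dots,i_m\in\{1,2\}$,
$$
\|A_{i_1}\cdots A_{i_m}\|\leq d\prod_{\ell=1}^{m-1}g_{i_\ell i_{\ell+1}}\leq(d+1)\prod_{\ell=1}^{m-1}g_{i_\ell i_{\ell+1}}=\langle\bv,B_{i_1}\cdots B_{i_m}\bv\rangle\ ,
$$
and the outer inequality also holds for the empty product. The operator $(XY)^N$ is a combination of such products with nonnegative coefficients. Hence
$$
\|(XY)^N\|\leq\langle\bv,K^N\bv\rangle\ ,\qquad{\rm where}\quad K:=(a+\alpha B_1)(b+\beta B_2)\ .
$$
Taking $N$th roots and letting $N\to\infty$, the spectral radius of $XY$ is at most that of $K$. The matrix $K$ has nonnegative entries, and
$$
\tr[K]=2ab+d(a\beta+b\alpha)+\alpha\beta=1-(d^2-2)ab\ ,\qquad\det K=ab(a+d\alpha)(b+d\beta)\ .
$$
Its characteristic equation is therefore \eqref{Quad}, and its spectral radius is $\kappa$. This proves \eqref{SharpIn}.

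Now let all three spaces be $\mathbb{C}^d$, with orthonormal basis $\{\bu_j\}$, and put $\Omega:=\sum_j\bu_j\otimes\bu_j$. Take
$$
\rho_{12}=d^{-1}\big(a+\alpha|\Omega\rangle\langle\Omega|\big)\quad{\rm and}\quad\sigma_{23}=d^{-1}\big(b+\beta|\Omega\rangle\langle\Omega|\big)\ .
$$
Then $X$ and $Y$ have least eigenvalues $a$ and $b$, and we may take $A_1=|\Omega\rangle\langle\Omega|\otimes\one$ and $A_2=\one\otimes|\Omega\rangle\langle\Omega|$. The vectors $\xi_1:=\Omega\otimes\bu_1$ and $\xi_2:=\bu_1\otimes\Omega$ are linearly independent, and $A_i\xi_j=g_{ij}\xi_i$. Thus $XY$ acts on their span by the matrix $K$, and both roots of \eqref{Quad} are eigenvalues of $XY$. It follows that $\kappa$ cannot be decreased. Since $X^{1/2}YX^{1/2}\geq ab$, it also follows that the smaller root is at least $ab$. Hence $\kappa\leq\tr[K]-ab=1-(d^2-1)ab$.
\end{proof}

Finally we show that Theorem~\ref{Star} is the best inequality of its kind on the part of the spectrum above $1$. For $t\in[0,1]$ and $x\geq1$, put $\varphi_t(x):=tx/(1-t+tx)$. For $t=(1+\theta)^{-1}$ this is $x/(x+\theta)$. The trial vectors in the proof are adapted from those of \cite{KKR09}.

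\begin{thm}\label{Optimal}
Let $g_1,\dots,g_n:[0,\infty)\to[0,\infty)$. Suppose that $\sum_jg_j(X_j)\leq\one$ for the conditional operators $X_j$ of all density matrices on $\cH_0\otimes\cH_j$, in all dimensions. Then there are $t_1,\dots,t_n\geq0$ with $\sum_jt_j\leq1$ such that $g_j(x)\leq\varphi_{t_j}(x)$ for all $j$ and all $x\geq1$.
\end{thm}

\begin{proof}
Fix $x_1,\dots,x_n\geq1$ and an integer $N\geq\max_jx_j$. For $j\geq1$, let $\cH_j$ have the orthonormal basis $\bu_0,\dots,\bu_N$, and let $\cH_0$ have one further basis vector $\bu_*$. Define
$$
\Omega_j:=\bu_0\otimes\bu_0+\sqrt{\frac{x_j-1}{N}}\,\sum_{i=1}^N\bu_i\otimes\bu_i\ ,\qquad P_j:=|\Omega_j\rangle\langle\Omega_j|\ ,
$$
and $X_j:=P_j+|\bu_*\rangle\langle\bu_*|\otimes(\one-\tr_0[P_j])$. Then $X_j\geq0$ and $\tr_0[X_j]=\one$, so $X_j$ is the conditional operator of the density matrix $X_j/(N+1)$. Also $X_j\Omega_j=x_j\Omega_j$ and $\|\Omega_j\|^2=x_j$. With $w_j:=g_j(x_j)/x_j$, we thus have $g_j(X_j)\geq w_jP_j$, and so $\sum_jw_jP_j\leq\one$.

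In particular $g_j(x_j)\leq1$, and there is a unique $\tau_j=\tau_j(x_j)\in[0,1]$ with $g_j(x_j)=\varphi_{\tau_j}(x_j)$. Equivalently, $w_j(1+\tau_j(x_j-1))=\tau_j$. Let $\xi_j$ be the tensor product of $\Omega_j$ with $\bu_0$ in each remaining factor. Then $P_j\xi_j=x_j\xi_j$, while $P_j\xi_\ell=\xi_j$ and $\langle\xi_j,\xi_\ell\rangle=1$ for $\ell\neq j$. With $\tau:=\sum_j\tau_j$ and $\psi:=\sum_j\tau_j\xi_j$,
\begin{equation}\label{Eigen}
\sum_{j=1}^nw_jP_j\psi=\sum_{j=1}^nw_j\big(\tau+\tau_j(x_j-1)\big)\xi_j=\psi+(\tau-1)\sum_{j=1}^nw_j\xi_j\ .
\end{equation}
If $\tau>1$, the last term has a positive inner product with $\psi$, which contradicts $\sum_jw_jP_j\leq\one$. Hence $\sum_j\tau_j(x_j)\leq1$ for every choice of $x_1,\dots,x_n$. Since $\varphi_t(x)$ increases with $t$, the numbers $t_j:=\sup_{x\geq1}\tau_j(x)$ have the required properties.
\end{proof}

When $\sum_j(1+\theta_j)^{-1}=1$ and $g_j(x)=x/(x+\theta_j)$, we have $\tau=1$ in \eqref{Eigen}. For these states the left side of \eqref{StarIn} therefore has norm exactly $1$, whatever the values $x_1,\dots,x_n\geq1$.

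\section{Declarations}
No conflicts of interest are declared. This work neither uses nor produces data.

\end{document}
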